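\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\X{{\bf X}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title{Amplitude Death: The minimum coupling strength under time--varying delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how weak the coupling between identical oscillators can be if a time--varying delay is to suppress their oscillations. For Landau--Stuart oscillators with growth rate $A$ and sufficiently high frequency, the critical coupling on any network is $A/(1+m)$, where $m$ is the least modulus of an eigenvalue of the normalized coupling matrix. For a pair or a directed ring this is $A/2$. A fixed delay needs more than $A$, and no distributed delay approaches $A/2$. The criterion extends to general node dynamics. For a pair, and for all--to--all coupling, death can be made global down to the critical coupling.
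\end{abstract}

\maketitle

Oscillators that are active in isolation can come to rest when they interact. This effect, amplitude death (AD), is a means of removing unwanted oscillations from lasers, circuits and power networks without altering the units themselves \cite{review,source,zou,sugitani}. In such uses the coupling strength is a cost, so it is natural to ask how small it can be.

AD was first analyzed for mismatched oscillators \cite{aronson}. Identical units can be quenched by a transmission delay \cite{reddy}, and the death region grows when the delay is distributed \cite{atay,kyrychko}. Konishi and coworkers \cite{konishi} let the delay vary in time. Their design, which is the first scenario in the survey of Saxena {\it et al.} \cite{source}, quenches a Landau--Stuart pair at arbitrarily long mean delay if the growth rate $A$ and the frequency $\omega$ satisfy $A<\omega(2+\pi)/4\pi$. The work closest to ours is that of Gjurchinovski, Zakharova and Sch\"oll \cite{gzs}, who extended the analysis to networks. Both analyses assume rapid modulation, which acts like a distributed delay \cite{michiels}. Sampled connections have also been studied \cite{digital}. These studies concern particular waveforms, and to our knowledge the best that a time--varying delay can achieve has not been determined.

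Here we optimize over all waveforms. We find that a variable delay can remove the modes of a network one after another, whereas a fixed or distributed delay must stabilize them all at once. This lowers the critical coupling by up to a factor of two. Periodic feedback is known to help with simultaneous stabilization \cite{kpt} and to produce deadbeat response in delayed systems \cite{insperger,actwait,zhou}, and we borrow these ideas. Those schemes vary the gain, while here only the delay is varied.

The critical coupling is derived in the next section. Fixed and distributed delays are compared with it in Section 2, and global AD is established in Section 3. Section 4 is a summary.

\section{Variable time--delay coupling}

Our main example is the Landau--Stuart oscillator
\begin{equation}
\dot Z=(A+i\omega-|Z|^2)Z,\qquad A>0,\quad \omega\neq0. \label{ls}
\end{equation}
More generally, let $f$ be a $C^1$ vector field with $f(0)=0$, whose Jacobian $J$ at the origin has an eigenvalue with nonnegative real part. Consider $N$ coupled copies,
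\begin{equation}
\dot\X_j=f(\X_j)+\epsilon\Big[\sum_{k=1}^N P_{jk}\X_k(t-\tau(t))-\X_j\Big],\qquad \epsilon>0. \label{net}
\end{equation}
The matrix $P$ has nonnegative entries and unit row sums. Its eigenvalues $\rho$ therefore satisfy $|\rho|\le1$ and include $\rho=1$. We put $m=\min|\rho|$. The network is {\it undirected} if $d_jP_{jk}=d_kP_{kj}$ for positive weights $d_j$ with unit sum, in which case every $\rho$ is real.

Short delays may be impractical, so we fix a minimum delay $h\ge0$ and admit every bounded measurable $\tau(t)\ge h$. By AD we mean exponential stability of the origin: $|\X(t)|\le Ce^{-\gamma t}\|\varphi\|$ for $t\geq0$, with $\gamma>0$, for all continuous histories $\varphi$ of small supremum norm. Dividing by $\|\varphi\|$ and letting the history shrink shows that the linearized system then obeys the same estimate. We call AD {\it attainable} if some admissible delay produces it.

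Bringing $P$ and $J$ to triangular form makes the linearized system triangular, for any delay. Its diagonal consists of the {\it modes}
\begin{equation}
\dot z=az+b\,z(t-\tau(t)),\qquad a=\lambda-\epsilon=\alpha+i\omega,\qquad b=\epsilon\rho. \label{mode}
\end{equation}
Here $\lambda=A+i\omega$ runs over the eigenvalues of $J$, so that $\alpha=A-\epsilon$. A solution of a mode, multiplied by the tensor product of the two eigenvectors, solves the complexified linear system. We call a mode {\it active} if $A\ge0$.

\subsection{The critical coupling}

For $b,r\ge0$ define
\begin{equation}
\Phi(b,r)=\min_{\sigma\ge0}\big(\sigma+be^{-\sigma r}\big)=
\begin{cases} b, & br\le1,\\ (1+\log br)/r, & br>1.\end{cases} \label{Phi}
\end{equation}
Then $\Phi\le b$, and the explicit formula shows that
\begin{equation}
\alpha<b\ \text{ and }\ \alpha r\le1\quad\Longrightarrow\quad \alpha<\Phi(b,r). \label{easy}
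\end{equation}
For a mode with $\omega\ne0$ and $\rho\ne0$, let $\tau_*$ be the least number $\ge h$ for which $\rho e^{-i\omega\tau_*}$ is real and negative. For $\rho=0$ put $\tau_*=h$. In both cases $\tau_*<h+2\pi/|\omega|$.

\begin{theorem}\label{main}
{\rm(a)} If AD is attainable, then every active mode satisfies
\[
\omega\ne0,\qquad \lambda\ne\epsilon(1-\rho),\qquad A-\epsilon<\Phi(\epsilon|\rho|,h).
\]
{\rm(b)} If every active mode satisfies
\[
\omega\ne0,\qquad \lambda\ne\epsilon(1-\rho),\qquad A-\epsilon<\Phi(\epsilon|\rho|,\tau_*),
\]
then AD is produced by a smooth periodic delay $\tau(t)\ge h$.
\end{theorem}

By (\ref{easy}) and $\Phi\le b$, the two parts combine into an exact criterion.

\begin{corollary}\label{cor}
Suppose that every active mode has $\omega\ne0$ and $(A-\epsilon)(h+2\pi/|\omega|)\le1$. Then AD is attainable if and only if every active mode satisfies $\lambda\ne\epsilon(1-\rho)$ and
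\begin{equation}
\epsilon>\frac{A}{1+m}. \label{crit}
\end{equation}
\end{corollary}

For Landau--Stuart oscillators with
\begin{equation}
A\,(h+2\pi/|\omega|)\le2, \label{fast}
\end{equation}
this settles every value of $\epsilon$. The corollary applies when $\epsilon\ge A/2$, and part (a) excludes smaller $\epsilon$. The condition $\lambda\ne\epsilon(1-\rho)$ is automatic on undirected networks. On directed ones it removes at most finitely many couplings, all at least $|\omega|$.

The critical coupling is thus $A/2$ for a pair and for a directed ring of any length, and $A(N-1)/N$ for all--to--all coupling. With the values $A=0.5$, $\omega=\pi$ used in \cite{source,konishi}, and any $h\le2$, the pair can be quenched exactly when $\epsilon>1/4$.

Theorem \ref{main} also applies when (\ref{fast}) fails. On an undirected network, any $\epsilon>A$ suffices for every $h$ and every $\omega\neq0$. If $m>0$, so does some $\epsilon<A$, because $\Phi(b,r)>0$ for $b>0$. No bound on $A/|\omega|$ is needed, although here, unlike in \cite{konishi}, the waveform is chosen after $h$ is given.

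\subsection{Obstructions}

The main obstruction is a set that confines the logarithmic derivative of a mode.

\begin{lemma}\label{trap}
Let $\Gamma$ be a nonempty closed convex subset of $\{\Re s\ge0\}$ such that $a+be^{-rs}\in\Gamma$ for all $s\in\Gamma$ and $r\ge h$. Then, for every admissible delay, Eq.~(\ref{mode}) has a solution with $|z(t)|\ge1$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Take the history $e^{s_0t}$ with $s_0\in\Gamma$, and write $z=e^{\xi}$ for as long as $z\ne0$. Then
\[
\dot\xi(t)=a+b\exp\big[-\big(\xi(t)-\xi(t-\tau)\big)\big].
\]
Let $D(t)=\int_0^t\operatorname{dist}(\dot\xi,\Gamma)$. By convexity, $\xi(t)-\xi(t-\tau)$ lies within $D(t)$ of $\tau s$ for some $s\in\Gamma$. Since $|e^{-\tau s}|\le1$, this gives $\dot D\le|b|(e^{D}-1)$. As $D(0)=0$, it follows that $D\equiv0$. Hence $\Re\dot\xi\ge0$, so $|z|$ never decreases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(a)}]
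If $\lambda\ge0$ is real, take $\rho=1$ and the history $z\equiv1$. Then $y=z-1$ obeys $\dot y=ay+\epsilon y(t-\tau)+\lambda$ with zero history. Successive approximation in the variation of constants formula gives $y\ge0$, so $z$ does not decay.

If $\lambda=\epsilon(1-\rho)$, then $a+b=0$ and $z\equiv1$ is a solution.

Finally, if $\alpha\ge\Phi(|b|,h)$, then $\alpha-|b|e^{-\sigma h}\ge\sigma$ for some $\sigma\ge0$. Lemma \ref{trap} then applies with $\Gamma=\{\Re s\ge\sigma\}$.
\end{proof}

\subsection{Mixtures of delays}

It is convenient to work first with a larger class of couplings. A {\it protocol} on $[0,T]$ replaces $\X(t-\tau(t))$ by
\[
u(t)=\sum_k p_k(t)\,\X(g_k(t)),\qquad p_k\ge0,\qquad\sum_kp_k=1,\qquad g_k(t)\le t-h .
\]
We require that $[0,T]$ splits into finitely many closed intervals, on each of which the sum is finite and the $p_k$ are continuous. On each interval every $g_k$ is either a constant (a held sample) or $t$ minus a constant (a fixed delay), and either $g_k\equiv-h$ or $g_k\ge0$.

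A single delay can imitate a protocol. This is the chattering argument of control theory, which also underlies \cite{michiels}.

\begin{lemma}\label{mix}
Consider $\dot\X=G(\X)+Bu$ under a protocol on $[0,T]$, where $B$ is a matrix, $G$ is globally Lipschitz and $G(0)=0$. For every $\delta>0$ there is a smooth $\tau\ge h$, equal to $h$ near $0$ and $T$ and with $t-\tau(t)\ge-h$, such that replacing $u$ by $\X(t-\tau(t))$ changes every solution on $[0,T]$ by at most $\delta\|\varphi\|$.
\end{lemma}

\begin{proof}
By Gronwall's inequality, the protocol solution $\X$ is bounded by $C\|\varphi\|$ and has Lipschitz constant $C\|\varphi\|$ on $[0,T]$. The same bounds hold for each $\X(g_k(t))$ on each interval of the protocol.

Divide these intervals into cells $I$ of length at most $\Delta$. Divide each cell into pieces of lengths $\int_Ip_k$, and put $g=g_k$ on the $k$th piece. Freezing the $\X(g_k)$ at the start of the cell shows that $\int_I[\X(g)-u]=O(\Delta|I|)\|\varphi\|$. Hence
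\begin{equation}
\sup_{t\le T}\Big|\int_0^t[\X(g)-u]\Big|=O(\Delta)\|\varphi\|. \label{avg}
\end{equation}
Let $\psi$ be a smooth cutoff with values in $[0,1]$ that vanishes near $0$, $T$ and all division points, and equals $1$ outside a set of measure $\Delta$. Then $\tilde g=\psi g+(1-\psi)(t-h)$ is smooth, lies in $[-h,t-h]$, and also satisfies (\ref{avg}).

Put $\tau=t-\tilde g$, and let $S(t)$ be the largest difference between the two solutions on $[0,t]$. Then $S(t)\le C\int_0^tS+O(\Delta)\|\varphi\|$. Gronwall's inequality with small $\Delta$ completes the proof.
\end{proof}

\subsection{Removing the modes}

The key step is that any one solution of a mode can be brought to rest in finite time.

\begin{lemma}\label{kill}
Suppose that $\omega\ne0$, $b\ne0$, $a+b\ne0$ and $\alpha<\Phi(|b|,\tau_*)$. Let a protocol be given on $[0,t_0]$ with $t_0\ge h$, and let $z$ be one solution of $\dot z=az+bu$. The protocol can be continued to a time $t_1>t_0$, reading only values at times $\ge t_0-h$, so that $z=0$ on $[t_1-h,t_1]$.
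\end{lemma}

\begin{proof}
{\it Step 1: making the input vanish.} Put $c=-b/a$, so that $c\ne0,1$. For a length $L>h$ write $E=e^{aL}$ and $z_n=z(t_0+nL)$. Hold $u=z(t_0-h)$ on $[t_0,t_0+L]$. For $n\ge1$, hold $u=z_{n-1}$ on $[t_0+nL,t_0+(n+1)L]$. Then
\[
z_{n+1}=Ez_n+c(1-E)z_{n-1}\qquad(n\ge1),
\]
with characteristic polynomial $q(\mu)=\mu^2-c-E(\mu-c)$.

Since $\omega\ne0$, we can choose $L$ so that $q$ has no real root. If $c$ is not real, take $E$ real and negative; then $\Im q(\mu)=-(1-E)\Im c\ne0$ for real $\mu$. If $c$ is real, take $E$ nonreal; a real root would then satisfy $\mu=c$ and $c^2=c$, which is excluded.

The powers of a nonreal number turn through a full circle in steps smaller than $\pi$, so finitely many of them have $0$ in their convex hull. Each root of $q$ is therefore a root of a nonzero polynomial with nonnegative coefficients. The product of these two polynomials is a multiple of $q$. Normalizing its coefficients gives finitely many weights $p_n\ge0$, with unit sum, such that $\sum p_nz_n=0$. We continue until these samples are at least $h$ old. From then on the input $u=0$ is available.

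{\it Step 2: storing a spiral.} Starting at a time $t'$, use $u=0$ for a time $h+2\pi/|\omega|$, so that $z(t)=z(t')e^{a(t-t')}$. If $z(t')=0$ we are done. Otherwise, four samples a quarter turn apart contain $0$ in the interior of their convex hull. Hence there is $\delta>0$ such that every input with $|bu|\le\delta$ is available from now on, with weights that depend continuously on $u$.

{\it Step 3: reaching $\alpha|z|<\delta$.} This is needed only if $\alpha>0$. Use the fixed delay $\tau_*$ and write $z=z(t')e^{i\omega(t-t')}w$. Then
\[
\dot w=\alpha w-|b|\,w(t-\tau_*),
\]
with the positive history $e^{\alpha(t-t')}$, so $w$ is real. If $w$ reaches zero, the step is complete. Otherwise $r=\dot w/w$ satisfies
\[
r(t)=\alpha-|b|\exp\Big(-\int_{t-\tau_*}^t r\Big).
\]
We use an iteration familiar from oscillation theory \cite{gl}. Put $r_0=\alpha$ and $r_{n+1}=\alpha-|b|e^{-r_n\tau_*}$. By induction, $r(t)\le r_n$ for all sufficiently large $t$. While $r_n\ge0$, definition (\ref{Phi}) gives
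\[
r_n-r_{n+1}\ge\Phi(|b|,\tau_*)-\alpha>0 .
\]
Thus some $r_n$ is negative, and $w\to0$. In either case $\alpha|z(t'')|<\delta$ at some finite time $t''$.

{\it Step 4: reaching zero.} If $z(t'')\ne0$, use the samples of Step 2 to apply
\[
bu=-\delta\, e^{i\omega(t-t'')}z(t'')/|z(t'')|.
\]
Then $d|z|/dt=\alpha|z|-\delta$, and $z$ reaches zero in finite time. Finish by using $u=0$ for a time $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(b)}]
Begin by holding the sample from time $-h$ during $[0,h]$. All later stages read only times $\ge0$. For $t\ge0$, the solutions of each mode therefore depend linearly on just two numbers, $z(-h)$ and $z(0)$.

For each active mode with $b\ne0$, take two solutions that span this space. Apply Lemma \ref{kill} to all these solutions in turn. A solution that vanishes on $[t_0-h,t_0]$ remains zero during the next stage, since that stage reads nothing earlier. We obtain one protocol on some interval $[0,T]$, with $T>h$. For each of these modes the period map $\varphi\mapsto z(T+\cdot)$ on $C[-h,0]$ is zero.

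Every other mode has either $A<0$, or $b=0$ and $\alpha<\Phi(0,h)=0$. In both cases $\alpha+|b|<0$, so $|z|\le\|\varphi\|$ throughout. With $\theta=|b|/|\alpha|<1$, variation of constants then gives
\[
|z(t)|\le[\theta+(1-\theta)e^{\alpha t}]\,\|\varphi\|.
\]
The period map of such a mode has norm less than one.

Apply Lemma \ref{mix} to the direct sum of the modes, and extend the resulting delay periodically. This gives one smooth periodic $\tau$ for which the period map of every mode has norm less than one. The period map of the linearized network is triangular with these maps on its diagonal, so its spectral radius is less than one. It is the derivative at the origin of the period map of Eq.~(\ref{net}), and exponential stability follows.
\end{proof}

For Landau--Stuart networks with $m>0$, every mode is removed by the protocol. Taking $\delta$ small in Lemma \ref{mix} then gives any prescribed local decay rate, with the same $\epsilon$ and $T$.

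\subsection{Slow oscillations}

Some condition on the frequency is needed for (\ref{crit}). Let $h=0$ and consider an active mode with $0<b\le|\omega|$, so that $\tau_*=\pi/|\omega|$. We show that the inequality in Theorem \ref{main}(b) is then necessary.

By complex conjugation we may assume $\omega>0$. Suppose that $\alpha\ge\sigma+be^{-\sigma\pi/\omega}$ for some $\sigma\ge0$. Put $p=\sigma/\omega$ and consider the cone
\[
\Gamma=\{x+i\theta:\ \theta\ge0,\ x\ge p\theta\}.
\]
For $x+i\theta\in\Gamma$, the number $s=a+be^{-x-i\theta}$ has $\Im s\ge\omega-b\ge0$ and
\[
\Re s-p\Im s=\alpha-\sigma+be^{-x}(\cos\theta+p\sin\theta)\ge\alpha-\sigma-be^{-p\pi}\ge0 .
\]
Here we used that $e^{-p\theta}(\cos\theta+p\sin\theta)$ has derivative $-(1+p^2)e^{-p\theta}\sin\theta$, so its minimum over $\theta\geq0$ is $-e^{-p\pi}$. Thus $s\in\Gamma$, and Lemma \ref{trap} excludes AD.

For the Landau--Stuart pair with $h=0$, let $\epsilon_c$ solve $A-\epsilon=\Phi(\epsilon,\pi/|\omega|)$. Theorem \ref{main}(b) gives AD for $\epsilon>\epsilon_c$. The argument above excludes $\epsilon\le\epsilon_c$ whenever $\epsilon_c\le|\omega|$, that is, whenever $A\le|\omega|[1+(1+\log\pi)/\pi]$. This holds for $|\omega|\ge0.6A$. The exact threshold is therefore
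\begin{equation}
\epsilon_c=\begin{cases}
A/2, & |\omega|\ge\pi A/2,\\[2pt]
\dfrac{|\omega|}{\pi}\,W\big(e^{\pi A/|\omega|-1}\big), & 0.6A\le|\omega|<\pi A/2,
\end{cases} \label{pair}
\end{equation}
where $W$ is the principal branch of the Lambert function.

\section{Fixed and distributed delays}

We now show that the value $A/2$ is out of reach of time--invariant delays, and hence of the averaged equations used in \cite{konishi,gzs}. Throughout this section the nodes are Landau--Stuart oscillators.

\subsection{Fixed delay}

{\it On a network without self--loops, AD with a fixed delay requires $\epsilon>A$.}

Since the trace of $P$ is zero, some eigenvalue has $\Re(\rho e^{-i\omega\tau})\ge0$. If $\tau=0$, this mode has the exponent $a+b$, whose real part is at least $\alpha$. If $\tau>0$, it has the exponents $a+v/\tau$, where
\[
ve^v=y,\qquad y=b\tau e^{-a\tau},\qquad \Re y\ge0 .
\]
This equation has a solution with $\Re v\ge0$. That is clear for real $y$, and by conjugation it remains to treat $\phi=\arg y\in(0,\pi/2]$. Along the curve $v=\nu[\cot(\phi-\nu)+i]$, $0<\nu<\phi$, the number $ve^v$ has argument $\phi$ and its modulus runs from $0$ to $\infty$. So there is always an exponent with real part at least $A-\epsilon$, which proves the claim.

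\subsection{Distributed delay}

Now replace the delayed term by its average over any probability distribution of delays. Consider the directed ring of $N$ nodes, for which $N=2$ is the pair.

\begin{theorem}\label{dist}
There are constants $0\le\beta_N<1$, with $\beta_N\to0$ as $N\to\infty$, such that for every $\omega$ and every delay distribution, AD in the ring requires $\epsilon\ge A/(1+\beta_N)$.
\end{theorem}

\begin{proof}
Let $\chi$ be the Laplace transform of the distribution. AD requires $s-a-\epsilon\eta\chi(s)\ne0$ for $\Re s>0$ and $\eta^N=1$. Put $\zeta=(s-i\omega)/\epsilon$, $\beta=\alpha/\epsilon$ and $g(\zeta)=\chi(s)$. Then $g$ is analytic in the right half--plane, $|g|\le1$, and
\begin{equation}
\zeta-\beta-\eta g(\zeta)\ne0\qquad(\Re\zeta>0,\ \eta^N=1). \label{free}
\end{equation}
Let $\beta_N$ be the supremum of the real $\beta$ for which such a function $g$ exists. Then AD implies $\epsilon\ge A/(1+\beta_N)$. Taking $g=0$ gives $\beta_N\ge0$, and Rouch\'e's theorem gives $\beta_N\le1$.

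By Montel's theorem, every sequence of such functions $g$ has a locally uniformly convergent subsequence. By Hurwitz's theorem, (\ref{free}) passes to the limit, because $g$ is bounded and the left side cannot vanish identically.

Suppose that $\beta_N=1$. Then (\ref{free}) holds with $\beta=1$ for some $g$. Each map $1+\eta g$ takes values in the disc $|\zeta-1|\le1$ and has no fixed point in the half--plane. If it is constant, it must be $0$. Otherwise it maps the half--plane into itself. The Denjoy--Wolff theorem \cite{shapiro} then provides a boundary point at which the nontangential limit of the map equals the point itself. The disc meets the boundary only at $0$, so this point is $0$. In both cases $\eta g(x)\to-1$ as $x\downarrow0$. This cannot hold for two different $\eta$, so $\beta_N<1$.

Suppose next that $\beta_N$ does not tend to zero. Every point of the unit circle is a limit of $N$th roots of unity. Passing to a subsequence, we obtain $\beta>0$ and a function $g$ for which (\ref{free}) holds for all $|\eta|=1$. Then $|g(\zeta)|-|\zeta-\beta|$ never vanishes. But it is nonnegative at $\zeta=\beta$ and negative for large real $\zeta$, a contradiction.
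\end{proof}

Under (\ref{fast}), a time--varying delay thus needs strictly less coupling than the best distributed delay on every directed ring. On long rings it needs asymptotically at most half as much.

\section{Global amplitude death}

So far AD has been a local property. On undirected Landau--Stuart networks, the saturation of the amplitudes allows all initial conditions to be quenched. Write $\|Z\|=\max_j|Z_j|$, and let $\rho_2$ be the second largest eigenvalue of $P$.

\begin{theorem}\label{global}
Let the network be undirected, with $h=0$ and $|\omega|>\pi A/2$. If $\epsilon(1-\rho_2)>A$, there is a smooth periodic delay such that every solution satisfies
\[
\|Z(t)\|\le Ce^{-\gamma t}\|Z(0)\|,
\]
where $C,\gamma>0$ do not depend on the solution. If $\rho_2\le0$, the condition on $\epsilon$ is necessary even for local AD.
\end{theorem}

The exact threshold for global AD is therefore $A/2$ for the pair and $A(N-1)/N$ for all--to--all coupling.

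\begin{proof}
If $\rho_2\le0$, then $m=-\rho_2$, and necessity follows from Theorem \ref{main}(a).

For sufficiency put $\ell=\pi/|\omega|$. Since $\rho_2\ge-1$, we have $\epsilon>A/2$, and hence $\alpha\ell<1$. Also $\alpha<\epsilon m$: for $\rho_2<0$ this is the hypothesis, and for $\rho_2\ge0$ we have $\alpha<0$. Every mode has $\tau_*\le\ell$, so Theorem \ref{main}(b) applies by (\ref{easy}). It gives a smooth delay whose period map $\mathcal L$ satisfies
\begin{equation}
\|\mathcal L^nZ\|\le C_0e^{-\gamma_0n}\|Z\|\qquad\text{for }\|Z\|\le r_0. \label{loc}
\end{equation}

Under any protocol, $d|Z_j|/dt\le(A-\epsilon-|Z_j|^2)|Z_j|+\epsilon M$, where $M$ is the running maximum of $\|Z\|$ since time $0$. Consequently
\begin{equation}
\|Z(t)\|\le e^{At}\|Z(0)\|. \label{grow}
\end{equation}
For the same reason, a set $\|Z\|\le R$ with $R^2>A$ is invariant if only values from that set are read. We now bring all initial conditions into the set $\|Z\|\le r_0$ in three stages.

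{\it Stage 1: saturation.} Use $\tau=0$ for unit time. The upper derivative of $\|Z\|$ is then at most $(A-\|Z\|^2)\|Z\|$. Every solution therefore ends in the set $\mathcal B=\{\|Z\|\le R\}$, where $R^2=A/(1-e^{-2A})$. The next two stages read no earlier values.

{\it Stage 2: synchronization.} Keep $\tau=0$ for a further time $T_1$. Let $Z_0=\sum d_jZ_j$ and $D=\sum d_j|Z_j-Z_0|^2$. The map $Z\mapsto|Z|^2Z$ is monotone, being the gradient of a convex function, and $P$ is self--adjoint for the weights $d_j$. Hence
\[
\dot D\le2[A-\epsilon(1-\rho_2)]D .
\]
For large $T_1$, all of $\mathcal B$ ends arbitrarily close to the synchronous states in $\mathcal B$.

{\it Stage 3: damping the synchronous motion.} Choose $\kappa$ with $A/2<\kappa<\min(\epsilon,1/\ell)$. Use $\tau=0$ for a time $\ell$. Then, for a time $T_2$, give weight $\kappa/\epsilon$ to the delay $\ell$ and the remaining weight to the delay $0$. Measuring time from the start of this mixture, a synchronous solution $Z_j=e^{i\omega t}w$ obeys
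\[
\dot w=(A-\kappa-|w|^2)w-\kappa w(t-\ell).
\]
Put $\nu=2\kappa-A>0$ and $y=w-\kappa\int_{t-\ell}^tw$, so that $\dot y=-(\nu+|w|^2)w$. With $\Psi(r)=\nu r^2/2+r^4/4$, we use a functional of standard type \cite{km},
\[
V=\tfrac12|y|^2+\kappa\int_{t-\ell}^t(s-t+\ell)\,\Psi(|w(s)|)\,ds .
\]
Writing $r=|w(t)|$, we find
\[
\dot V\le-r\Psi'(r)+\kappa\int_{t-\ell}^t\big[\Psi'(r)|w(s)|+\Psi(r)-\Psi(|w(s)|)\big]ds .
\]
By the convexity of $\Psi$, the integrand is at most $r\Psi'(r)$. Thus
\[
\dot V\le-(1-\kappa\ell)\,\nu|w|^2 ,
\]
and $\int_0^\infty|w|^2$ is bounded uniformly over the synchronous states in $\mathcal B$.

In $\mathcal B$ we also have $V\le C(|w(t)|^2+\int_{t-\ell}^t|w|^2)$, so $\int_0^\infty V$ is uniformly bounded. Since $V$ is nonincreasing, $V\le C/t$, and $y\to0$ uniformly. Let $S(t)\le R$ be the supremum of $|w(t)|$ over these solutions. The definition of $y$ gives $\limsup S\le\kappa\ell\limsup S$, and so $S\to0$.

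{\it Assembling the delay.} Choose $T_2$ so that the synchronous states in $\mathcal B$ end Stage 3 with norm at most $r_0/3$. Stage 3 depends Lipschitz continuously on its initial state in $\mathcal B$. We can therefore choose $T_1$ so that Stages 2 and 3 take all of $\mathcal B$ into $\|Z\|\le2r_0/3$. Modify the vector field outside the invariant set $\mathcal B$ to make it globally Lipschitz. Lemma \ref{mix} then replaces these two stages by a smooth delay, with error at most $r_0/3$.

Follow the three stages, of total length $T'$, by $n$ periods of $\mathcal L$. The delay vanishes near every junction, so its periodic extension is smooth. By (\ref{loc}) and (\ref{grow}), one full period multiplies the norm of any initial state by at most $C_0e^{-\gamma_0n}e^{AT'}$. This is less than $1/2$ for large $n$. Estimate (\ref{grow}) controls the solution within each period, and the theorem follows.
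\end{proof}

\section{Summary}

We have found the least coupling at which a time--varying delay can quench a network of identical oscillators. Under the frequency condition of Corollary \ref{cor}, it is $A/(1+m)$ for any network and any node dynamics with no real nonnegative eigenvalue, $A$ being the largest growth rate. The bound holds for every admissible waveform, and smooth periodic ones approach it. For Landau--Stuart pairs and directed rings the threshold $A/2$ lies strictly below that of every fixed or distributed delay. For pairs and all--to--all networks, with $h=0$ and $|\omega|>\pi A/2$, the local and global thresholds coincide.

The delays constructed here depend on the spectra of $J$ and $P$. They change rapidly, may have long periods, and can amplify one mode considerably while removing another. For very slow oscillators or long minimum delays with $\epsilon<A$, Theorem \ref{main} gives upper and lower bounds but not the exact threshold. It also remains open whether global AD can be achieved down to $A/(1+m)$ on every network.

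\end{document}
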